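\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}

\title{A short proof of the quasi-randomness of Paley-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Yip, and Yoo proved that the graphs defined by the square values of
admissible polynomials over $\F_q$ are quasi-random, with discrepancy exponent
$3/4$. We give a one-page proof of their theorem from Weil's bound, using one
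resultant and one application of the Cauchy--Schwarz inequality. The proof needs
neither eigenvalues nor the specialization lemma of Gyarmati and
S\'ark\"ozy, and it gives an explicit constant of optimal order in the degree.
We also recover the exponent $1/2$ for the subfamily that Kim, Yip, and Yoo
constructed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In what follows, $q$ is a power of an odd prime $p$, and $\F_q$ is the field of
order $q$. We count $0$ as a square. Suppose that $f\in\F_q[x,y]$ satisfies
\begin{equation}\label{eq:sym}
f(a,b)\text{ is a square}\iff f(b,a)\text{ is a square}\qquad(a,b\in\F_q).
\end{equation}
Joining distinct elements $a,b$ whenever $f(a,b)$ is a square then gives a graph
$X_{f,q}$ on $\F_q$. The polynomials $x-y$ (for $q\equiv1\pmod 4$), $x+y$, and
$xy+1$ give the Paley graphs, the Paley sum graphs, and the Diophantine graphs.

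Kim, Yip, and Yoo \cite{KYY} determined when $X_{f,q}$ resembles a random graph.
Their condition involves the factorization $f=F(x)G(y)H(x,y)$ in which every
irreducible factor of $H$ depends on both variables. Gyarmati and S\'ark\"ozy
\cite{GS08} call $H$ the \emph{primitive kernel} of $f$.

\begin{definition}[\cite{KYY}]
A nonzero polynomial $f\in\F_q[x,y]$ is \emph{admissible} if \eqref{eq:sym} holds
and its primitive kernel is not a constant times a square in $\F_q[x,y]$.
\end{definition}

By unique factorization, the second condition says that some irreducible factor of
$f$ depends on both variables and has odd multiplicity.

The theory of quasi-random graphs goes back to Thomason \cite{T87} and to Chung,
Graham, and Wilson \cite{CGW89}. We work with the following quantitative notion,
where $e(S,T)$ is the number of ordered pairs $(a,b)\in S\times T$ with $a$
adjacent to $b$.

\begin{definition}[\cite{KYY}]
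A family of graphs of unbounded order has \emph{property $QR(\theta)$}, with
constant $c$, if
\[
\left|e(S,T)-\frac{|S||T|}{2}\right|\le c\,n^{\theta}\sqrt{|S||T|}
\]
whenever $S$ and $T$ are sets of vertices in an $n$-vertex member of the family.
\end{definition}

For $d\ge1$, write $\mathcal X_d$ for the family of graphs $X_{f,q}$ with $q$
arbitrary and $f$ admissible of total degree $d$. The main theorem of Kim, Yip, and
Yoo \cite[Theorem 1.4]{KYY} states that $\mathcal X_d$ has property $QR(3/4)$. Our
aim is to give a short proof of it, in the following sharper form.

\begin{theorem}\label{thm:main}
Let $f\in\F_q[x,y]$ be admissible of degree $d$. For all $S,T\subset\F_q$, the
graph $X_{f,q}$ satisfies
\begin{equation}\label{eq:main}
\left|e(S,T)-\frac{|S||T|}{2}\right|^2
\le\big(d^2q+d\sqrt q\,|T|\big)\,|S||T|.
\end{equation}
In particular, $\mathcal X_d$ has property $QR(3/4)$, with constant $\sqrt{2d}$.
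\end{theorem}

The constant cannot be replaced by $o(\sqrt d)$; see Remark~\ref{rem:sharp}. The
same method proves the companion result \cite[Theorem 1.5]{KYY}.

\begin{theorem}\label{thm:half}
For $d\ge1$, let $\mathcal H_d$ consist of the graphs $X_{h,q}$ with
\[
h(x,y)=f(g(x),g(y))\qquad\text{or}\qquad h(x,y)=g(x)g(y)f(g(x),g(y)),
\]
where $g\in\F_q[x]$ has degree $d$ and $f\in\F_q[x,y]$ is admissible of degree $1$
in each variable. Then $\mathcal H_d$ has property $QR(1/2)$, with constant $4d$.
\end{theorem}

Inequality \eqref{eq:main} is nontrivial as soon as $|S|$ and $|T|$ exceed a
suitable multiple of $d\sqrt q$, so it says more about cliques than $QR(3/4)$ does.

\begin{corollary}\label{cor:clique}
Fix $d$ and let $q\to\infty$. For $X_{f,q}\in\mathcal X_d$, both $\omega(X_{f,q})$
and $\alpha(X_{f,q})$ lie between $(1-o(1))\log_4q$ and $7d\sqrt q$.
\end{corollary}

The upper bound is an explicit version of \cite[Corollary 3.8]{KYY}. The lower
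bound that \cite[Proposition 4.8]{KYY} derives from $QR(3/4)$ is
$(1-o(1))\log_{16}q$.

\medskip

\textbf{Notation.} The quadratic character of $\F_q$ is $\chi$, with $\chi(0)=0$.
The formal partial derivatives of a polynomial $P$ are $P_x$ and $P_y$, and
$\deg P$ is its total degree. The symbols $\omega$ and $\alpha$ stand for clique
number and independence number.

\textbf{Organization of the paper.} Section~\ref{sec:background} compares our
argument with earlier ones. Section~\ref{sec:prelim} recalls three textbook facts
and proves the one algebraic statement we need. Section~\ref{sec:proofs} contains
the proofs of Theorem~\ref{thm:main}, Theorem~\ref{thm:half}, and
Corollary~\ref{cor:clique}.

\section{Background and earlier work}\label{sec:background}

Given $f\in\F_q[x,y]$, call $(u,v)\in\F_q^2$ a \emph{bad pair} if $f(x,u)f(x,v)$ is
a constant, possibly zero, times a square in $\F_q[x]$. These are the pairs for
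which Weil's bound does not apply to $\sum_a\chi(f(a,u)f(a,v))$. Both the original
proof and ours have two steps: show that bad pairs are rare, and pass from these
character sums to $e(S,T)$.

\subsection{Counting bad pairs}
In \cite[Section 3]{KYY}, the starting point is the lemma of Gyarmati and
S\'ark\"ozy \cite[Lemma 4]{GS08} that $H(x,u)$ is a constant times a square for at
most $d^2+d$ values of $u$. The method behind this lemma is written out, for any
number of variables, in \cite[Section 3]{KYY2}. One reconstructs a square root
coefficient by coefficient, tracks degrees and denominators by induction, and shows
that some compatibility equation is nontrivial. A further lemma and two case
analyses \cite[Lemma 3.1, Corollaries 3.4 and 3.5]{KYY} then lead from $H(x,u)$ to
$f(x,u)$ and to $f(x,u)f(x,v)$.

Proposition~\ref{prop:bad} replaces this whole chain, and it is our main
simplification. To show that a polynomial is not a square, it suffices to exhibit
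one root of odd multiplicity, and a single resultant does so for almost all pairs
$(u,v)$ at once. The use of resultants to control specializations is, of course, a
standard device.

\subsection{From character sums to edges}
In \cite{KYY}, the entries of the squared adjacency matrix are estimated first. The
Hoffman--Wielandt inequality turns these estimates into eigenvalue bounds, and the
proof ends with an expander mixing lemma for irregular graphs, which requires an
approximation of the Perron eigenvector.

We apply Cauchy--Schwarz to the $\pm1$ adjacency function instead, and we claim no
novelty for this idea. For graphs, it is the classical passage from codegrees to
edge distribution \cite{T87,CGW89}. For character sums, it is Vinogradov's method
for bilinear forms, which was applied to $\chi(f(a,b))$ in \cite{GS08}. It also
appears in \cite[Proposition 3.7]{KYY}, an estimate of the same shape as the case
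$S=T$ of \eqref{eq:main}, used there to bound cliques. A related count of octahedra
gives quasi-random hypergraphs from symmetric primitive polynomials
\cite[Theorem 1.3]{KYY2}. These arguments for general $f$ avoid eigenvalues too,
but they still rest on the specialization lemma described above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three standard facts}
These are the only results quoted in the proof of Theorem~\ref{thm:main}.

\begin{lemma}[Weil's bound {\cite[Theorem 5.41]{LN97}}]\label{lem:weil}
If $g\in\F_q[x]$ is not a constant times a square, then
$\big|\sum_{a\in\F_q}\chi(g(a))\big|\le(\deg g-1)\sqrt q$.
\end{lemma}

\begin{lemma}[Schwartz--Zippel {\cite[Corollary 1]{S80}}]\label{lem:sz}
For $T\subset\F_q$, a nonzero polynomial $R\in\F_q[y,z]$ has at most $|T|\deg R$
zeros in $T\times T$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 3, \S6, Proposition 1]{CLO}}]\label{lem:res}
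Let $A,B\in\F_q[x,y,z]$ be coprime and of positive degree in $x$. Then the resultant
$\Res_x(A,B)\in\F_q[y,z]$ is nonzero and lies in the ideal generated by $A$ and $B$.
\end{lemma}

The resultant is a determinant with at most $\deg B$ rows of coefficients of $A$
and at most $\deg A$ rows of coefficients of $B$. Its degree is therefore at most
$2\deg A\deg B$.

\subsection{Bad pairs of an admissible polynomial}

\begin{proposition}\label{prop:bad}
Let $f$ be admissible of degree $d$. After exchanging the two variables of $f$ if
necessary, for every $T\subset\F_q$ there are at most $4d^2|T|$ bad pairs in
$T\times T$.
\end{proposition}

\begin{proof}
Write $f=P^mQ$, where $P$ is irreducible and depends on both variables, $m$ is odd,
and $P\nmid Q$. If $P_x=P_y=0$, then $P\in\F_q[x^p,y^p]$ is a $p$-th power, which
is impossible. So we may assume that $P_x\ne0$. Put
\[
W(x,y,z)=P_x(x,y)\,Q(x,y)\,f(x,z).
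\]
The irreducible polynomial $P=P(x,y)$ divides none of these three nonzero factors:
the first has smaller degree, the second is $Q$, and the third is free of $y$.
Hence $P$ and $W$ are coprime, and both have positive degree in $x$. Let $\ell(y)$
be the leading coefficient of $P$ as a polynomial in $x$. By Lemma~\ref{lem:res},
\[
R(y,z)=\ell(y)\Res_x(P,W)
\]
is nonzero. Since $\deg W\le 2d-1$, we have $\deg R\le d+2d(2d-1)\le4d^2$.

Suppose that $R(u,v)\ne0$. As $\ell(u)\neq0$, the polynomial $P(x,u)$ has a root
$\xi\in\overline{\F_q}$. As $R$ lies in the ideal $(P,W)$, we have
$W(\xi,u,v)\ne0$. In other words, $\xi$ is a simple root of $P(x,u)$ and is not a
root of $Q(x,u)f(x,v)$. So $\xi$ is a root of $f(x,u)f(x,v)$ of odd multiplicity
$m$, and $(u,v)$ is not bad. Thus every bad pair is a zero of $R$, and
Lemma~\ref{lem:sz} completes the proof.
\end{proof}

\section{Quasi-randomness and cliques of $X_{f,q}$}\label{sec:proofs}

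\subsection{The family $\mathcal X_d$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sym}, exchanging the variables of $f$ does not change the graph, so we
may assume the conclusion of Proposition~\ref{prop:bad}. Put $s(a,u)=1$ if $a$ and
$u$ are adjacent, and $s(a,u)=-1$ otherwise. Let
$\sigma(u,v)=\sum_{a\in\F_q}s(a,u)s(a,v)$. Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\begin{aligned}
\big(2e(S,T)-|S||T|\big)^2
&=\Big(\sum_{a\in S}\sum_{u\in T}s(a,u)\Big)^2\\
&\le|S|\sum_{a\in\F_q}\Big(\sum_{u\in T}s(a,u)\Big)^2
=|S|\sum_{u,v\in T}\sigma(u,v).
\end{aligned}
\end{equation}
We always have $\sigma(u,v)\le q$, so the bad pairs contribute at most $4d^2q|T|$
to the last sum.

Now let $(u,v)$ be a pair that is not bad. Then
$s(a,u)s(a,v)=\chi(f(a,u)f(a,v))$, apart from an error of $1$ at each of the at
most $2d$ roots of $f(x,u)f(x,v)$, and an error of at most $2$ at $a=u$ and at
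$a=v$. By Lemma~\ref{lem:weil},
\[
\sigma(u,v)\le(2d-1)\sqrt q+2d+4\le4d\sqrt q
\]
for $q\ge5$, and $\sigma(u,v)\le4d\sqrt q$ is trivial for $q=3$. These pairs
therefore contribute at most $4d\sqrt q\,|T|^2$. Substituting both bounds into
\eqref{eq:cs} and dividing by $4$ proves \eqref{eq:main}.

If $d\le\sqrt q$, then $d^2q+d\sqrt q\,|T|\le2dq^{3/2}$, and so
\[
\left|e(S,T)-\frac{|S||T|}{2}\right|\le\sqrt{2d}\,q^{3/4}\sqrt{|S||T|}.
\]
If $d>\sqrt q$, the same inequality holds because its left side is at most
$q\sqrt{|S||T|}$.
\end{proof}

\begin{remark}\label{rem:sharp}
For all $d$ and $q$, the polynomial $f=(x+y)^d+(x+y)$ is admissible, since it is
symmetric and $x+y$ divides it exactly once. When $q=d^2$, its values lie in the
subfield $\F_d$, whose elements are squares in $\F_q$. The graph $X_{f,q}$ is then
complete, and taking $S=T=\F_q$ shows that any $QR(3/4)$ constant for
$\mathcal X_d$ is at least $(\frac12-d^{-2})\sqrt d$. So the order $\sqrt d$ is
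optimal as $d$ runs through the odd prime powers. The same example shows that the
range $d=o(\sqrt q)$, in which Theorem~\ref{thm:main} gives
$e(S,T)=\frac12|S||T|+o(q^2)$, cannot be extended to $d=\sqrt q$.
\end{remark}

\begin{remark}
Some estimate of Weil's type is unavoidable. If $g\in\F_q[x]$ has degree $d$ and is
not a constant times a square, then $g(x+y)$ is admissible, and its graph satisfies
$2e(\F_q,\F_q)-q^2=q\sum_a\chi(g(a))+O(dq)$. Hence property $QR(3/4)$ for
$\mathcal X_d$ itself implies that $\sum_a\chi(g(a))=O_d(q^{3/4})$.
\end{remark}

\subsection{The family $\mathcal H_d$}
Here the complete character sums can be evaluated by hand.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Write $f=f_0(x)+yf_1(x)$, where $f_0$ and $f_1$ have degree at most $1$. They are
linearly independent, since otherwise $f$ would have the form $F(x)G(y)$. So for
$u\ne v$ the polynomials $f(x,u)$ and $f(x,v)$ are linearly independent, and an
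affine substitution turns their product into a nonzero multiple of $x$ or of
$x(x+1)$. Since $\sum_a\chi(a)=0$ and
$\sum_a\chi(a(a+1))=\sum_{a\ne0}\chi(1+1/a)=-1$, we obtain
\[
\Big|\sum_{a\in\F_q}\chi\big(f(a,u)f(a,v)\big)\Big|\le1\qquad(u\ne v).
\]
For $\mu,\nu\colon\F_q\to\mathbb R$, applying Cauchy--Schwarz as in \eqref{eq:cs}
now gives
\[
\Big(\sum_{a,u\in\F_q}\mu(a)\nu(u)\chi(f(a,u))\Big)^2
\le\|\mu\|_2^2\big(q\|\nu\|_2^2+\|\nu\|_1^2\big)
\le2q\|\mu\|_2^2\|\nu\|_2^2.
\]

Let $S,T\subset\F_q$ be nonempty. Take $\mu(a)=|S\cap g^{-1}(a)|$ and
$\nu(u)=|T\cap g^{-1}(u)|$. If $h$ has the second form, multiply these weights by
$\chi(a)$ and $\chi(u)$ respectively. The fibers of $g$ have size at most $d$, so
$\|\mu\|_2^2\le d|S|$ and $\|\nu\|_2^2\le d|T|$. Therefore
\[
\Big|\sum_{a\in S,\,b\in T}\chi(h(a,b))\Big|\le d\sqrt{2q|S||T|}.
\]

It remains to account for the zeros of $h$ and for the diagonal. As $f_0$ and $f_1$
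have no common root, $f(g(a),y)$ is a nonzero polynomial of degree at most $1$ for
every $a$. Thus $f(g(x),g(y))$ has at most $d|S|$ zeros in $S\times T$, while
$g(x)g(y)$ has at most $d|S|+d|T|$. On passing from $\chi(h(a,b))$ to the $\pm1$
adjacency function, each zero costs $1$ and the diagonal costs at most $2|S|$.
Since $|S|,|T|\le\sqrt{q|S||T|}$, we conclude that
\[
\big|2e(S,T)-|S||T|\big|
\le d\sqrt{2q|S||T|}+(2d+2)|S|+d|T|\le8d\sqrt{q|S||T|}.\qedhere
\]
\end{proof}

\subsection{Clique number and independence number}
The lower bound below uses the usual greedy construction, as in \cite{T87} and
\cite[Proposition 4.8]{KYY}.

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Let $S$ be a clique or an independent set of size $n\ge2$, and put $D=d\sqrt q$.
Inequality \eqref{eq:main} with $T=S$ gives $(n/2-1)^2\le D^2+Dn$, so
$n\le4+4D+4D^2/n$. Since $D\ge\sqrt3$, this forces $n\le7D$.

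For the lower bound, put $L=\log_2q$ and $t=\lfloor\log_2(\sqrt q/L^5)\rfloor$. By
\eqref{eq:main}, any set $S$ with $|S|\ge\sqrt q\,L^4$ induces a subgraph of
average degree $(\frac12+O_d(L^{-2}))|S|$. Starting from $S_0=\F_q$, choose
$v_i\in S_i$ with the most neighbors in $S_i$, and let $S_{i+1}$ be the set of those
neighbors. For large $q$, induction gives
\[
|S_i|\ge\big(1-O_d(L^{-2})\big)^i\,2^{-i}q\ge2^{-i-1}q\ge\sqrt q\,L^4
\qquad(0\le i\le t).
\]
So $v_0,\dots,v_{t-1}$ form a clique of size $(1-o(1))\log_4q$, with at least
$\sqrt q$ common neighbors. The estimate for average degrees also holds in the
complement, so the same construction works there.
\end{proof}

\begin{remark}
In the proof of \cite[Proposition 4.8]{KYY}, property $QR(\theta)$ serves only to
find, in the graph or its complement, a clique of size $(1-\theta-o(1))\log_2n$ with
at least $n^\theta$ common neighbors. We have just found such cliques with
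$\theta=1/2$ throughout $\mathcal X_d$. The rest of that proof, which uses the
Ramsey bounds of \cite{GNNW}, therefore gives
\[
\frac{\omega(X_{f,q})+\alpha(X_{f,q})}{2}\ge(1-o(1))\log_{2.936}q
\qquad\text{for all }X_{f,q}\in\mathcal X_d.
\]
In \cite[Corollary 1.6]{KYY}, this is stated for $\mathcal H_d$, and the base for
$\mathcal X_d$ is $3.501$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CGW89}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson.
Quasi-random graphs.
\emph{Combinatorica}, 9(4):345--362, 1989.

\bibitem{CLO}
D.~Cox, J.~Little, and D.~O'Shea.
\emph{Ideals, varieties, and algorithms}.
Springer, New York, third edition, 2007.

\bibitem{GNNW}
P.~Gupta, N.~Ndiaye, S.~Norin, and L.~Wei.
Optimizing the CGMS upper bound on Ramsey numbers.
arXiv:2407.19026, 2024.

\bibitem{GS08}
K.~Gyarmati and A.~S\'ark\"ozy.
Equations in finite fields with restricted solution sets. I (Character sums).
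\emph{Acta Math. Hungar.}, 118:129--148, 2008.

\bibitem{KYY}
S.~Kim, C.~H. Yip, and S.~Yoo.
Paley-like quasi-random graphs arising from polynomials.
arXiv:2405.09319, 2024.

\bibitem{KYY2}
S.~Kim, C.~H. Yip, and S.~Yoo.
$f$-Diophantine sets over finite fields via quasi-random hypergraphs from
multivariate polynomials.
arXiv:2503.19603, 2025.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter.
\emph{Finite fields}.
Cambridge University Press, Cambridge, second edition, 1997.

\bibitem{S80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM}, 27(4):701--717, 1980.

\bibitem{T87}
A.~Thomason.
Pseudo-random graphs.
In \emph{Random graphs '85}, volume 144 of \emph{North-Holland Math. Stud.},
pages 307--331. North-Holland, Amsterdam, 1987.

\end{thebibliography}

\end{document}
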